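\documentclass[3p,12pt,preprint]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{frontmatter}
\title{A short proof of the hydrostatic approximation of the 3D Oldroyd-B model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Paicu, Yu and Zhu on the Oldroyd-B
model in a thin layer. Global well-posedness of the hydrostatic system follows
from a scalar differential inequality and the contraction principle. The
convergence rate $O(\eps)$ follows from one energy estimate. Like the original
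proofs, ours concern horizontal velocities with zero vertical mean at all times.
We show that this condition cannot be dropped: in three dimensions the equations
do not propagate it, and the original decay estimate is false as printed. For the
unconstrained equations and data of size $\delta$, we prove existence and
convergence up to times of order $\delta^{-2}$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\T=\R/2\pi\mathbb Z$ and $0<\eps\le1$. An Oldroyd-B fluid filling the thin
layer $\R^2\times\eps\T$ is governed by
\begin{equation}\label{OB}
\left\{\begin{aligned}
&\p_t\mathcal U+\mathcal U\cdot\nabla\mathcal U
 -\tfrac{\theta}{\mathbf{Re}}\Delta\mathcal U+\nabla P
 =\nabla\cdot\mathcal T,\qquad \nabla\cdot\mathcal U=0,\\
&\p_t\mathcal T+\mathcal U\cdot\nabla\mathcal T+Q(\mathcal T,\nabla\mathcal U)
 +\tfrac1{\mathbf{We}}\mathcal T
 =\tfrac{2(1-\theta)}{\mathbf{We}\,\mathbf{Re}}(\nabla\mathcal U)^s .
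\end{aligned}\right.
\end{equation}
The unknowns are the velocity $\mathcal U$, the pressure $P$ and the symmetric
elastic stress $\mathcal T$. We write $(\nabla\mathcal U)_{ij}=\p_j\mathcal U_i$,
denote by $A^s$ and $A^a$ the symmetric and antisymmetric parts of a matrix, and set
\[
Q(\tau,A)=b(A^s\tau+\tau A^s)+\tau A^a-A^a\tau .
\]
The parameters $\theta\in(0,1)$ and $b\in[-1,1]$ are fixed.

The model goes back to Oldroyd \cite{O}. For its strong solutions see
Guillop\'e--Saut \cite{GS} and Chemin--Masmoudi \cite{CM}, and for weak solutions
when $b=0$ see Lions--Masmoudi \cite{LM}. Its thin-film limit was derived by
Bayada--Chupin--Martin \cite{BCM} and justified by Bayada--Chupin--Grec \cite{BCG}.
For Newtonian fluids in a two-dimensional strip, Paicu--Zhang--Zhang \cite{PZZ}
proved the hydrostatic limit globally in time for small analytic data, using
Chemin's solution-dependent radius of analyticity \cite{C}. Lin--Liu--Titi
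\cite{LLT} studied the lifespan for the three-dimensional hydrostatic equations
with vertical viscosity, separating the vertical mean from the fluctuation. The
results reproved here are due to Paicu--Yu--Zhu \cite{PYZ}.

As in \cite{PYZ}, take $\mathbf{Re}=\eps^{-2}$ and $\mathbf{We}=\eps$. Write
$\mathcal U=U^\eps=(u^\eps,\eps v^\eps)$, $P=p^\eps$ and $\mathcal T=\eps\tau^\eps$,
with the new unknowns evaluated at $(t,x,y/\eps)$. Put
\[
\nabla_\eps=(\eps\nabla_x,\p_y),\qquad \Delta_\eps=\eps^2\Delta_x+\p_y^2,\qquad
\beta=2(1-\theta),\qquad\sigma=1-b^2 .
\]
Let $\bar f$ be the mean of $f$ over $y\in\T$, and let $\tilde f=f-\bar f$.
The re-scaled system of \cite{PYZ}, posed in $\R^2\times\T$, is
\begin{equation}\label{scaled}
\left\{\begin{aligned}
&(\p_t+u^\eps\cdot\nabla_x+v^\eps\p_y-\theta\Delta_\eps)U^\eps
 +\eps^{-1}\nabla_\eps p^\eps=\nabla_\eps\cdot\tau^\eps,\\
&\eps(\p_t+u^\eps\cdot\nabla_x+v^\eps\p_y)\tau^\eps+\tau^\eps
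 +Q(\tau^\eps,\nabla_\eps U^\eps)=\beta(\nabla_\eps U^\eps)^s,\\
&\nabla_x\cdot u^\eps+\p_yv^\eps=0,\qquad \overline{v^\eps}=0 .
\end{aligned}\right.
\end{equation}
At $\eps=0$ the stress equation becomes algebraic:
\begin{equation}\label{alg}
\tau+Q(\tau,A)=\beta A^s,\qquad A=(\p_yu,0)\otimes e_3 .
\end{equation}
Its solution, computed in \ref{appA}, is $\tau=S(\p_yu)$, where
\begin{equation}\label{S}
S(\omega)=\frac{1-\theta}{1+\sigma\abs\omega^2}
\begin{pmatrix}(1-b)\,\omega\otimes\omega&\omega\\
\omega^T&-(1+b)\abs\omega^2\end{pmatrix}.
\end{equation}
This leads to the hydrostatic Oldroyd-B equations
\begin{equation}\label{H}
\left\{\begin{aligned}
&(\p_t+u\cdot\nabla_x+v\p_y-\theta\p_y^2)u+\nabla_xp
 =(1-\theta)\,\p_y\Big(\frac{\p_yu}{1+\sigma\abs{\p_yu}^2}\Big),\\
&\p_yp=0,\qquad\nabla_x\cdot u+\p_yv=0,\qquad\bar v=0,\qquad u|_{t=0}=u_0 .
\end{aligned}\right.
\end{equation}

One point must be settled before stating the results. The proofs in \cite{PYZ} use
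that $\bar u$ and $\overline{u^\eps}$ vanish at all times. Remark 1.1 there deduces
this from incompressibility, by an argument that is valid for $x\in\R$. For
$x\in\R^2$, averaging \eqref{H} gives only
\begin{equation}\label{mean}
\p_t\bar u+\nabla_x\cdot\overline{u\otimes u}+\nabla_xp=0,\qquad
\nabla_x\cdot\bar u=0 .
\end{equation}
So $\bar u=0$ is a constraint, and it determines the pressure force. By the
\emph{mean-free system} we mean \eqref{H} with
\begin{equation}\label{MF}
\bar u=0,\qquad \nabla_xp\ \text{ replaced by }\ -\nabla_x\cdot\overline{u\otimes u}.
\end{equation}
Every solution of \eqref{H} with $\bar u\equiv0$ solves the mean-free system. The
converse holds exactly when $\nabla_x\cdot\overline{u\otimes u}$ is a gradient.

Let $\Lambda=1+\abs{D_x}$. For $r\ge0$, let $X_r$ and $X_r'$ be the spaces with norms
\[
\norm f_r=\norm{e^{r\Lambda}f}_{H^{s_1,s_2}},\qquad
\abs f_r=\norm{e^{r\Lambda}f}_{H^{s_1-1,s_2-1}},
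\]
where $H^{s_1,s_2}$ has Fourier weight $\langle\xi\rangle^{s_1}\langle k\rangle^{s_2}$,
$(\xi,k)\in\R^2\times\mathbb Z$. The first theorem gives the global solution.

\begin{thm}\label{T1}
Let $a>0$, $s_1>1$, $s_2>\frac12$ and $0<\kappa\le\frac12$. There is $c_1>0$ such
that, if
\begin{equation}\label{data}
\bar u_0=0,\qquad\delta:=\norm{u_0}_a+\norm{\p_yu_0}_a\le c_1a,
\end{equation}
then the mean-free system has a unique global solution satisfying
\begin{multline}\label{decay}
\norm{e^{\kappa t}u}_{L^\infty_tX_{a/2}}+\norm{e^{\kappa t}\p_yu}_{L^\infty_tX_{a/2}}\\
+\norm{e^{\kappa t}\p_yu}_{L^2_tX_{a/2}}+\norm{e^{\kappa t}\p_y^2u}_{L^2_tX_{a/2}}
\le100\,\delta .
\end{multline}
\end{thm}

The second theorem gives the rate of convergence.

\begin{thm}\label{T2}
Let $s_1>\frac52$, $s_2>\frac32$, $0<\rho<\frac a2$, and let $c_1$ be small enough.
Let $u$ be given by Theorem \ref{T1}, and put $U=(u,\eps v)$ and $\tau=S(\p_yu)$.
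Let $(U^\eps,\tau^\eps)$ be a solution of \eqref{scaled} with the same initial values
as $(U,\tau)$, with $\overline{u^\eps}=0$, and with
\begin{equation}\label{hyp}
\norm{U^\eps}_{L^\infty_tX_{a/2}}+\norm{\nabla_\eps U^\eps}_{L^1_tX_{a/2}}
+\norm{\tau^\eps}_{L^2_tX_{a/2}}\le100\,c_1a .
\end{equation}
Then, with $C$ independent of $\eps$,
\begin{equation}\label{rate}
\norm{U^\eps-U}_{L^\infty_tX'_\rho}
+\sqrt\eps\,\norm{\tau^\eps-\tau}_{L^\infty_tX'_\rho}\le C\eps .
\end{equation}
The same holds if the first equation of \eqref{scaled} contains an additional force
independent of $y$.
\end{thm}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{PYZ}, with the zero-mean condition made
explicit. The other hypotheses are weaker here: \cite{PYZ} assumes $s_1>\frac32$ in
the first theorem and has two more terms in \eqref{hyp}. In \cite{PYZ}, \eqref{rate}
is printed with radius $a/4$ for the velocity and $a/2$ for the stress. The radius in
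its proof never exceeds $a/3$, so we read $a/2$ as a misprint for $a/4$. We obtain
every $\rho<a/2$, but not the endpoint.
\end{remark}

\begin{remark}
If $u_0=\psi(\abs x,y)\,x$, uniqueness shows that the solution in Theorem \ref{T1} is
$O(2)$-equivariant. Then $\nabla_x\cdot\overline{u\otimes u}$ is a radial field, hence
a gradient, and $u$ solves \eqref{H} itself. For $x\in\R$ the same proofs apply and
the force is always a gradient.
\end{remark}

The third theorem shows that Theorem 1.1 of \cite{PYZ} is false if it is read as a
statement about \eqref{H} without the constraint, and provides a substitute.

\begin{thm}\label{T3}
Let $a,s_1,s_2,\kappa$ be as in Theorem \ref{T1}.
\begin{enumerate}
\item[(i)] The data $u_0=\lambda(e^{-\abs x^2}\cos y,\,0)$ satisfy \eqref{data} for all
small $\lambda>0$, but \eqref{H} has no global solution with these data satisfying
\eqref{decay}.
\item[(ii)] There are $c_1,c_2,c_3>0$ with the following properties. Let $u_0\ne0$
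satisfy \eqref{data} and put $T=c_2\delta^{-2}$. Then \eqref{H} has a unique solution
on $[0,T]$ such that $\tilde u$ satisfies \eqref{decay} on $[0,T]$ and
$\norm{\bar u(t)}_{a/2}\le2\delta T^{-1/2}$. For this $u$ and $\eps\le c_3\delta^2$,
Theorem \ref{T2} holds on $[0,T]$ for solutions of \eqref{scaled}, without the
assumption $\overline{u^\eps}=0$.
\end{enumerate}
\end{thm}

We do not know whether the solution in (ii) is global. Section \ref{sec4}, which
proves Theorem \ref{T3}, is not needed for the first two theorems.

The simplification in Theorem \ref{T1} comes from two choices. First, the radius of
analyticity is fixed in advance, as Li--Yang \cite{LY} did for a hyperbolic version of
the problem. Second, we apply the classical $L^2$ maximal regularity multiplier to an
operator containing both the viscosity and the damping due to the shrinking radius.
This recovers one full derivative in $x$ and two in $y$, so the nonlinearity is just a
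source term. No equation for $\p_yu$, bootstrap or regularization is needed. For
Theorem \ref{T2} we follow \cite{PZZ,PYZ} in estimating the error with a shrinking
radius. We keep the stress in matrix form and use the classical energy of \eqref{OB}
(see \cite{GS,LM}), in which the linear coupling cancels. Only two nonlinear
expressions then remain.

We close with some conventions. Constants $c,C$ may depend on
$a,\theta,b,\kappa,s_1,s_2,\rho$, but not on $\eps$, $\delta$ or time. We denote by
$\p_y^{-1}$ the primitive with zero mean. We freely use three facts: the
Poincar\'e inequality $\norm{\tilde f}_r\le\norm{\p_yf}_r$; the boundedness of
$\Lambda^n:X_{r'}\to X_r$ for $r<r'$; and the product and composition rules of
Lemma \ref{algebra}.

\section{Global well-posedness of the mean-free system: Proof of Theorem \ref{T1}}
\label{sec2}

Let $\Gamma(\omega)$ be the Jacobian matrix of
$\omega\mapsto(1-\theta)\big(\frac{\omega}{1+\sigma\abs\omega^2}-\omega\big)$. It is
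analytic near $0$, and $\Gamma(0)=0$. Put
\[
B(f,g)=f\cdot\nabla_xg-(\p_y^{-1}\nabla_x\cdot\tilde f)\,\p_yg .
\]
Integration by parts in $y$ gives
$\overline{B(u,u)}=\nabla_x\cdot\overline{u\otimes u}$ when $\nabla_x\cdot\bar u=0$.
The mean-free system therefore reads
\begin{equation}\label{heat}
\p_tu-\p_y^2u=\cN(u):=\Gamma(\p_yu)\p_y^2u-\widetilde{B(u,u)},\qquad u|_{t=0}=u_0 .
\end{equation}
Note that $\cN(u)$ has zero mean, since its first term is a $y$-derivative.

\subsection{The linear estimate}

Set $\mu(t)=\frac{a\kappa}4e^{-\kappa t}$ and $r(t)=\frac{3a}4-\int_0^t\mu$. We shall
use only that
\begin{equation}\label{mu}
\dot r=-\mu,\qquad\dot\mu\le0,\qquad ce^{-\kappa t}\le\mu\le\tfrac a2,\qquad
\tfrac a2\le r\le\tfrac{3a}4 .
\end{equation}
Let $M(t)=\mu(t)\Lambda-\p_y^2-\kappa$. For $k\ne0$ its symbol $m$ satisfies
$m\ge\mu(1+\abs\xi)+k^2/2$ and $\dot m\le0$. Define
\[
N_q(f)=\big\|e^{\kappa t}\norm{f(t)}_{r(t)}\big\|_{L^q_t},\qquad
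\norm f_Y=\max\big\{N_\infty(M^{1/2}f),\,N_2(Mf)\big\},
\]
and let $Y$ be the Banach space of $f$ with $\bar f=0$ and $\norm f_Y<\infty$. The
lower bound on $m$ gives
\begin{equation}\label{Y}
N_\infty(\p_yf)\le\sqrt2\,\norm f_Y,\qquad N_2(\p_y^2f)\le2\norm f_Y,\qquad
N_2(\mu\Lambda f)\le\norm f_Y .
\end{equation}

\begin{lem}\label{lin}
If $\p_tu-\p_y^2u=f$ and $u|_{t=0}=u_0$, with $\bar u_0=\bar f=0$, then
\[
\norm u_Y\le\norm{u_0}_a+\norm{\p_yu_0}_a+N_2(f).
\]
\end{lem}

\begin{proof}
Fix $(\xi,k)$ with $k\neq0$, and put
$(w,g)=e^{\kappa t+r(t)(1+\abs\xi)}(\hat u,\hat f)$. Then $\dot w+mw=g$. Since
$\dot m\le0$,
\[
\frac{d}{dt}\big(m\abs w^2\big)\le-2m^2\abs w^2+2m\abs w\abs g
\le-m^2\abs w^2+\abs g^2 .
\]
Because $\mu(0)(1+\abs\xi)\le e^{\frac a2(1+\abs\xi)}$ and $r(0)\le\frac{3a}4$, the
initial value of $m\abs w^2$ is at most $(1+k^2)e^{2a(1+\abs\xi)}\abs{\hat u_0}^2$.
Integrate in time, and then in $(\xi,k)$ against
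$\langle\xi\rangle^{2s_1}\langle k\rangle^{2s_2}$.
\end{proof}

\subsection{The nonlinear estimate}

\begin{lem}\label{nonlin}
For $f,g\in Y$ we have $N_2(B(f,g))\le C\norm f_Y\norm g_Y$. If also
$\norm f_Y,\norm g_Y\le c$, then
\[
N_2\big(\cN(f)-\cN(g)\big)\le C(\norm f_Y+\norm g_Y)\norm{f-g}_Y .
\]
\end{lem}

\begin{proof}
By \eqref{Y} and \eqref{mu},
$\norm f_r\le\norm{\p_yf}_r\le\sqrt2e^{-\kappa t}\norm f_Y\le C\mu\norm f_Y$, where
$r=r(t)$. The same holds for $g$. Hence
\begin{align*}
\norm{B(f,g)}_r&\le C\big(\norm f_r\norm{\Lambda g}_r+\norm{\Lambda f}_r\norm{\p_yg}_r\big)\\
&\le C\big(\norm f_Y\norm{\mu\Lambda g}_r+\norm g_Y\norm{\mu\Lambda f}_r\big),
\end{align*}
and \eqref{Y} gives the first claim. As $B$ is bilinear, it remains to bound
\[
\big(\Gamma(\p_yf)-\Gamma(\p_yg)\big)\p_y^2f+\Gamma(\p_yg)\,\p_y^2(f-g).
\]
By Lemma \ref{algebra} and \eqref{Y}, the two matrices have $X_{r(t)}$ norm at most
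$C\norm{f-g}_Y$ and $C\norm g_Y$, uniformly in $t$. The $N_2$ norms of the other
factors are bounded by \eqref{Y}.
\end{proof}

\subsection{Completing the proof of Theorem \ref{T1}}

For $f\in Y$, let $\Phi(f)$ solve $\p_tu-\p_y^2u=\cN(f)$ with data $u_0$. On the ball
$\norm f_Y\le2\delta$, Lemmas \ref{lin} and \ref{nonlin} give
\[
\norm{\Phi(f)}_Y\le\delta+C\delta^2,\qquad
\norm{\Phi(f)-\Phi(g)}_Y\le C\delta\norm{f-g}_Y .
\]
For small $c_1$, the map $\Phi$ is a contraction of this ball. Its fixed point $u$
solves \eqref{heat}. Since $r\ge a/2$, \eqref{Y} bounds the left side of \eqref{decay}
by $(2\sqrt2+4)\cdot2\delta\le14\delta$.

For uniqueness, define $Y$ with $a/2$ in place of $a$, so that $r\le3a/8$. Any two
solutions $u,u'$ satisfying \eqref{decay} then have norm at most $C\delta$ in $Y$. The
two lemmas give $\norm{u-u'}_Y\le C\delta\norm{u-u'}_Y$, so $u=u'$. \qed

\section{Justification of the hydrostatic limit: Proof of Theorem \ref{T2}}
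\label{sec3}

Fix $\rho_1\in(\rho,a/2)$. In this section $\norm\cdot$ means $\norm\cdot_{a/2}$, and
$d(t)=\norm u+\norm{\p_y^2u}$. By \eqref{decay} and \eqref{heat},
\begin{equation}\label{facts}
\begin{gathered}
\sup_t\,(\norm u+\norm{\p_yu})+\int\norm u\,dt\ \text{ is as small as we wish},\\
\norm d_{L^1_t}+\norm d_{L^2_t}\le C,\qquad
\norm{\p_tu}_r\le C_r\,d\quad\text{for }r<a/2 .
\end{gathered}
\end{equation}
No other bounds on $u$ will be used.

\subsection{The error equations}

Put $W=U^\eps-U=(u^R,\eps v^R)$ and $\Sigma=\tau^\eps-\tau$. Both vanish at $t=0$, and
$\nabla_\eps\cdot W=0$. Write $\nabla_\eps U=A+\eps A'$ with $A$ as in \eqref{alg}. The
entries of $A'$ are those of $\nabla_xu$, $\eps\nabla_xv$ and $\p_yv$. Subtracting the
limit equations from \eqref{scaled} gives
\begin{align}
\p_tW-\theta\Delta_\eps W-\nabla_\eps\cdot\Sigma+\Xi&=-R-\eps F,\label{eW}\\
\eps\p_t\Sigma+\Sigma-\beta(\nabla_\eps W)^s&=-R'-\eps G.\label{eS}
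\end{align}
Here $\Xi$ is the sum of a $\nabla_\eps$-gradient and a field independent of $y$. The
gradient includes $\nabla_\eps\tau_{33}$, which absorbs the term $\p_y\tau_{33}$ of the
vertical equation. The nonlinear terms are
\begin{align*}
R&=u^\eps\cdot\nabla_xW+u^R\cdot\nabla_xU+v^R\p_yU+v^\eps\p_yW,\\
R'&=Q(\Sigma,\nabla_\eps U^\eps)+Q(\tau,\nabla_\eps W).
\end{align*}
The sources are, with $i=1,2$ and summation over $j=1,2$,
\begin{align*}
F_i&=\p_{x_i}\tau_{33}-\p_{x_j}\tau_{ij}-\theta\eps\Delta_xu_i,\\
F_3&=(\p_t+u\cdot\nabla_x+v\p_y-\theta\Delta_\eps)v-\p_{x_j}\tau_{3j},\\
G&=\p_t\tau+u^\eps\cdot\nabla_x\tau^\eps+v^\eps\p_y\tau^\eps+Q(\tau,A')-\beta(A')^s .
\end{align*}

To bound them, recall that $v=-\p_y^{-1}\nabla_x\cdot\tilde u$, and likewise for
$v^\eps$ and $v^R$. Lemma \ref{algebra} gives $\norm\tau\le C\norm{\p_yu}$. Applied to
$\p_t\tau=S'(\p_yu)\p_y\p_tu$, it also gives
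$\abs{\p_t\tau}_{\rho_1}\le C\norm{\p_tu}_{\rho_1}$. Horizontal derivatives are paid for
by the gap $\rho_1<a/2$, and $\p_y:X_r\to X_r'$ is bounded. So \eqref{facts} and
\eqref{hyp} give $\abs F_{\rho_1}\le Cd$ and
$\abs G_{\rho_1}\le C(d+\norm{\tau^\eps})$, whence
\begin{equation}\label{FG}
\norm F_{L^1_tX'_{\rho_1}}+\norm G_{L^2_tX'_{\rho_1}}\le C .
\end{equation}

\subsection{The nonlinear terms}

Let $0\le r\le\rho_1$, and write $\abs\cdot$ and $(\cdot,\cdot)$ for the norm and inner
product of $X_r'$. Since $s_1-\frac32>1$ and $s_2-1>\frac12$, the product rule holds
both for $\abs\cdot$ and for $[f]=\abs{\Lambda^{-1/2}f}$. We have
\[
[\nabla_xW]+[u^R]+[v^R]\le C\abs{\Lambda^{1/2}W},\qquad
[\nabla_xU]+[\p_yU]\le C\norm u,\qquad[u^\eps]\le C\norm{\p_yu^\eps}.
\]
The last bound uses $\overline{u^\eps}=0$. As
$\abs{(f,W)}\le[f]\,\abs{\Lambda^{1/2}W}$, the first three terms of $R$ contribute at
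most $C(\norm{\p_yu^\eps}+\norm u)\abs{\Lambda^{1/2}W}^2$ to $(R,W)$. For the fourth,
$\abs{v^\eps}^2\le C\norm{\widetilde{u^\eps}}^2\le C\norm{\p_yu^\eps}$ by \eqref{hyp}, so
\[
\abs{(v^\eps\p_yW,W)}\le C\abs{v^\eps}\abs{\nabla_\eps W}\abs W
\le\tfrac\theta2\abs{\nabla_\eps W}^2+C\norm{\p_yu^\eps}\abs W^2 .
\]
Thus there is a constant $K$, independent of $r$, $\eps$ and small $c_1$, such that
\begin{equation}\label{R}
\abs{(R,W)}\le\tfrac\theta2\abs{\nabla_\eps W}^2+\nu(t)\abs{\Lambda^{1/2}W}^2,\qquad
\nu:=K\big(\norm{\p_yu^\eps}+\norm u\big).
\end{equation}
Also, $\abs{\nabla_\eps U^\eps}+\abs\tau\le C(\norm{U^\eps}+\norm{\p_yu})$ is small
uniformly in time. For small $c_1$ this gives
\begin{equation}\label{R'}
\tfrac1\beta\abs{(R',\Sigma)}
\le\tfrac\theta2\abs{\nabla_\eps W}^2+\tfrac1{2\beta}\abs\Sigma^2 .
\end{equation}

\subsection{Completing the proof of Theorem \ref{T2}}

By \eqref{hyp} and \eqref{facts}, $\int\nu\,dt\le\frac12(\rho_1-\rho)$ if $c_1$ is
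small. Take $r=\rho_1-\int_0^t\nu\ge\rho$, and set
\[
E(t)=\abs W^2+\tfrac\eps\beta\abs\Sigma^2 .
\]
Remove $\Xi$ from \eqref{eW} by applying the orthogonal projection onto fields with
$\nabla_\eps\cdot f=0$ and $\bar f=0$. This is a Fourier multiplier which fixes $W$. The
equations and \eqref{hyp} then show that $\p_tW,\p_t\Sigma\in L^1_{\rm loc}X'_{r'}$ for
every $r'<a/2$. Hence $E$ is locally absolutely continuous.

Pair \eqref{eW} with $W$ and \eqref{eS} with $\Sigma/\beta$. Since $\Sigma$ is
symmetric, $(\nabla_\eps\cdot\Sigma,W)+((\nabla_\eps W)^s,\Sigma)=0$. Therefore
\[
\tfrac12\dot E+\nu\abs{\Lambda^{1/2}W}^2+\theta\abs{\nabla_\eps W}^2
+\tfrac1\beta\abs\Sigma^2
\le-(R+\eps F,W)-\tfrac1\beta(R'+\eps G,\Sigma).
\]
By \eqref{R}, \eqref{R'} and Young's inequality,
\begin{equation}\label{E}
\dot E\le2\eps\abs F\,E^{1/2}+\tfrac1\beta\eps^2\abs G^2 .
\end{equation}
As $E(0)=0$, \eqref{FG} shows that $E_*=\sup_{[0,t]}E$ satisfies
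$E_*\le C\eps E_*^{1/2}+C\eps^2$. So $E\le C\eps^2$, which proves \eqref{rate}. \qed

\section{The vertical mean in the equations \eqref{H}: Proof of Theorem \ref{T3}}
\label{sec4}

Let $\mathbb P$ be the Leray projection on $\R^2$. In terms of $f=\tilde u$ and
$h=\bar u$, the equations \eqref{H} read
\begin{equation}\label{split}
\p_tf-\p_y^2f=\cN(f)-h\cdot\nabla_xf-f\cdot\nabla_xh,\qquad
\p_th=-\mathbb P\big(h\cdot\nabla_xh+\overline{B(f,f)}\big),
\end{equation}
with $f|_{t=0}=u_0$ and $h|_{t=0}=0$.

\subsection{Failure of the decay estimate}

Write $u_0=\lambda\phi(x)\cos y$ with $\phi=(e^{-\abs x^2},0)$. Since $\hat\phi$ is
Gaussian, $\delta=C\lambda$. Suppose that a global solution satisfying \eqref{decay}
exists along a sequence $\lambda\to0$.

By \eqref{decay}, the right side of the first equation in \eqref{split} is
$O(\lambda^2)$ in $L^2_{t,x,y}$. On functions of zero mean, $e^{t\p_y^2}$ has norm at
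most $e^{-t}$, so Duhamel's formula gives $f=e^{-t}u_0+O(\lambda^2)$ in $L^2_{t,x,y}$.
Next, \eqref{decay} gives $\norm{\p_th}_{L^2}\le C\lambda^2e^{-2\kappa t}$, and
$h(t)\to0$ as $t\to\infty$. Hence $\norm{h(t)}_{L^2}\le C\lambda^2e^{-2\kappa t}$.
Altogether $u=e^{-t}u_0+O(\lambda^2)$ in $L^2_{t,x,y}$, and so
\[
J:=\int_0^\infty\overline{u\otimes u}\,dt
=\frac{\lambda^2}4\,\phi\otimes\phi+O(\lambda^3)\quad\text{in }L^1(\R^2).
\]
Take the curl of \eqref{mean} and integrate over $t>0$. Since $\bar u$ vanishes at
$t=0$ and at $t=\infty$, we get $\operatorname{curl}(\nabla_x\cdot J)=0$ in the sense of
distributions. Dividing by $\lambda^2$ and letting $\lambda\to0$ gives
$\p_{x_1}\p_{x_2}e^{-2\abs x^2}=0$, which is false. This proves (i).

\subsection{Existence up to time $c_2\delta^{-2}$}

We choose $c_2$ small below, and then $c_1$ so small that $T\ge1$. On $[0,T]$ take
$\mu=\frac a8(\kappa e^{-\kappa t}+T^{-1})$ and $r=\frac{3a}4-\int_0^t\mu$. Then
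\eqref{mu} holds, so Lemmas \ref{lin} and \ref{nonlin} hold on $[0,T]$. For functions
independent of $y$, put
\[
\norm h_Z=\max\Big\{\sup_t\norm h_{r(t)},\
\big\|\mu^{1/2}\norm{\Lambda h}_{r(t)}\big\|_{L^2_t}\Big\},\qquad
N_*(g)=\big\|\mu^{-1/2}\norm g_{r(t)}\big\|_{L^2_t}.
\]
If $\p_th=g$ and $h|_{t=0}=0$, then $\norm h_Z\le N_*(g)$. Indeed, with
$\ell=1+\abs\xi$ and $(w,\gamma)=e^{r\ell}(\hat h,\hat g)$, we have
$\dot w+\mu\ell w=\gamma$, and so
$\frac d{dt}(\ell\abs w^2)+\mu\ell^2\abs w^2\le\mu^{-1}\abs\gamma^2$.

Since $\mu^{-1}\le CT$ and $\mu^{-1/2}\le Ce^{\kappa t}$, the product rule, \eqref{Y} and
Lemma \ref{nonlin} give
\begin{gather*}
N_2(h\cdot\nabla_xf)+N_2(f\cdot\nabla_xh)\le CT\norm f_Y\norm h_Z,\\
N_*(h\cdot\nabla_xh')\le CT\norm h_Z\norm{h'}_Z,\qquad
N_*\big(\overline{B(f,f')}\big)\le C\norm f_Y\norm{f'}_Y .
\end{gather*}
Use the norm $\norm f_Y+T^{1/2}\norm h_Z$ on pairs $(f,h)$. The Picard map of
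\eqref{split} sends $0$ to a point of norm at most $\delta$. On the ball of radius
$2\delta$ its Lipschitz constant is at most $CT^{1/2}\delta=Cc_2^{1/2}$. For small $c_2$
it has a fixed point in this ball, which satisfies the stated bounds. Uniqueness
follows by halving $a$, as in Section \ref{sec2}.

\subsection{Convergence up to time $c_2\delta^{-2}$}

The bounds \eqref{facts} hold on $[0,T]$, by \eqref{split} and because
$\int_0^T\norm{\bar u}_{a/2}\,dt\le2c_2^{1/2}$. We repeat Section \ref{sec3}, in its
notation. Now $\Xi$ is a $\nabla_\eps$-gradient, so the projection onto fields with
$\nabla_\eps\cdot f=0$ removes it. The only other change is in the bound for
$[u^\eps]$. Since $\overline{u^\eps}=\bar u+\overline{u^R}$, it becomes
\[
[u^\eps]\le C\big(\norm{\p_yu^\eps}+\norm u+\abs W\big).
\]
So, after enlarging $K$, \eqref{R} holds with $\nu+K\abs W$ in place of $\nu$.

Put $\nu_0=(\rho_1-\rho)/(2T)$ and take $r=\rho_1-\int_0^t(\nu+\nu_0)\ge\rho$. As long
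as $K\abs W\le\nu_0$, inequality \eqref{E} holds and gives
$\abs W\le E^{1/2}\le C\eps$. If $\eps\le c_3\delta^2$ with $c_3$ small, then
$KC\eps\le\nu_0/2$. By continuity the bound holds on all of $[0,T]$. \qed

\appendix
\section{Derivation of \eqref{S}}\label{appA}

We have $Q(\tau,A)=\frac{b-1}2(A\tau+\tau A^T)+\frac{b+1}2(A^T\tau+\tau A)$. Let
$\omega=\p_yu$, let $\tau'$ be the horizontal $2\times2$ block of $\tau$, and let
$z=(\tau_{13},\tau_{23})$. Then \eqref{alg} reads
\begin{gather*}
\tau'=\tfrac{1-b}2(\omega\otimes z+z\otimes\omega),\qquad
\tau_{33}=-(1+b)\,z\cdot\omega,\\
z+\tfrac{b-1}2\tau_{33}\,\omega+\tfrac{b+1}2\tau'\omega=(1-\theta)\omega .
\end{gather*}
Substituting the first two relations into the third gives
\[
\big(1+\tfrac\sigma4\abs\omega^2\big)z+\tfrac{3\sigma}4(z\cdot\omega)\,\omega
=(1-\theta)\omega .
\]
So $z$ is a multiple of $\omega$, namely $z=(1-\theta)\omega/(1+\sigma\abs\omega^2)$,
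and \eqref{S} follows.

\section{The product and composition rules}

The following facts are standard; we include their proofs for completeness.

\begin{lem}\label{algebra}
Let $s_1>1$, $s_2>\frac12$ and $r\ge0$. Then $\norm{fg}_r\le C\norm f_r\norm g_r$. If
$H$ is real analytic near $0\in\R^2$ and $H(0)=0$, then
\[
\norm{H(f)-H(g)}_r\le C\norm{f-g}_r\qquad\text{whenever }\norm f_r,\norm g_r\le c .
\]
The constants do not depend on $r$.
\end{lem}

\begin{proof}
For $\zeta=(\xi,k)$ let
$\varpi(\zeta)=e^{r(1+\abs\xi)}\langle\xi\rangle^{s_1}\langle k\rangle^{s_2}$. If
$\zeta=\zeta'+\zeta''$, the triangle inequality gives
\[
\frac{\varpi(\zeta)}{\varpi(\zeta')\varpi(\zeta'')}\le
C\big(\langle\xi'\rangle^{-s_1}+\langle\xi''\rangle^{-s_1}\big)
\big(\langle k'\rangle^{-s_2}+\langle k''\rangle^{-s_2}\big).
\]
The right side is square integrable in $\zeta'$, uniformly in $\zeta$. By the
Cauchy--Schwarz inequality,
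$\abs{\varpi\widehat{fg}}^2\le C\abs{\varpi\hat f}^2*\abs{\varpi\hat g}^2$. Integrating
proves the product rule.

For a multi-index $\alpha\ne0$, telescoping gives
$\norm{f^\alpha-g^\alpha}_r\le\abs\alpha(Cc)^{\abs\alpha-1}\norm{f-g}_r$. For small $c$
these bounds are summable against the Taylor coefficients of $H$.
\end{proof}

\end{document}
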